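\documentclass[twoside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\cov}{\mathcal{N}}
\newcommand{\data}{\mathcal{Y}}
\newcommand{\post}{\mu^N_{\mathcal{Y}}}
\newcommand{\vt}{v^{\star}}
\newcommand{\tv}{\tilde v}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
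\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Not}[Thm]{Notation}

\title{On Bayesian Consistency and Optimal Rates for Flows\\ Observed Through a Passive Scalar at a Single Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a steady incompressible flow $v$ on the torus $\T^d$, $d\ge2$, from a passive scalar solving
\[
 \partial_t\theta=-v\cdot\nabla\theta+\kappa\Delta\theta,\qquad \theta(0)=\theta_0,
\]
when $\theta$ is read, with Gaussian noise, at one fixed point $x_0$. Borggaard, Glatt-Holtz and Krometis proved Bayesian consistency for $d=2$ with two initial conditions and observation points that fill space-time. We construct one explicit initial condition for which the time series $\theta(\cdot,x_0)$ determines every flow, and we show that the posterior is then consistent under their hypotheses on the prior. For flows of class $C^s$, $s>d$, and suitable priors, the posterior given $N$ readings contracts in the uniform norm at the rate $(\log N)^{-s/d}$, up to a power of $\log\log N$. The exponent $s/d$ is optimal among all estimators that use finitely many probes and initial conditions. For smoother flows, identifiability from one point also holds for almost every initial condition drawn from a Gaussian law.
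\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper asks how much of a fluid flow can be learned from one fixed probe that records the concentration of a dye. On $\T^d=\R^d/\Z^d$, $d\ge2$, the concentration obeys
\begin{equation}\label{eq:ad}
 \partial_t\theta(t,x)=-v(x)\cdot\nabla\theta(t,x)+\kappa\Delta\theta(t,x),\qquad\theta(0,x)=\theta_0(x).
\end{equation}
In this equation
\begin{itemize}
\item $v:\T^d\to\R^d$ is the unknown steady flow, with $\nabla\cdot v=0$;
\item $\theta_0$ is the initial distribution of dye, which the experimenter chooses without knowing $v$;
\item $\kappa>0$ is the known diffusivity.
\end{itemize}
The probe sits at $x_0\in\T^d$ and returns the noisy values
\begin{equation}\label{eq:data}
 \data_j=\theta(t_j,x_0;v)+\eta_j,\qquad t_j\in[0,T],\quad j=1,\dots,N.
\end{equation}
Nothing is injected or controlled after time zero.

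The Bayesian estimation of $v$ from point values of $\theta$ was developed by Borggaard, Glatt-Holtz and Krometis \cite{BGK2}. In \cite{BGK} they proved, for $d=2$, that the posterior converges to the true flow, and they identified the design of the experiment as the first question to settle. Their design uses two initial conditions with transversal gradients, because symmetries can make a single one uninformative. It also draws a new observation point uniformly from $[0,T]\times\T^2$ for each pair of readings. In the limit it therefore sees two functions of three variables. The data \eqref{eq:data} reveal one function of one variable, whereas $v$ depends on $d$ variables, so a count of variables suggests that consistency should fail.

We prove that it holds. For an explicit $\theta_0$, the signal at $x_0$ on any time interval determines $v$, and the consistency theorem of \cite{BGK} remains true with one experiment and one probe, in every dimension. We also find the rate of convergence. Over a ball of $C^s$ flows, $s>d$, the minimax error in the uniform norm lies between constant multiples of
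\[
 \Big(\frac1{\log N\,\log\log N}\Big)^{s/d}\qquad\text{and}\qquad\Big(\frac{(\log\log N)^2}{\log N}\Big)^{s/d}.
\]
The upper bound is attained by a posterior with a fixed prior. The lower bound holds for any finite number of probes and experiments, even with adaptively chosen times. Thus $N$ readings resolve about $\log N$ Fourier modes of the flow, and additional probes do not change the exponent. Precise statements are in Section~\ref{sec:main}.

The general theory of posterior consistency and contraction goes back to \cite{Doob,Sch,GGV}. For nonlinear inverse problems it has advanced considerably since \cite{BGK}; see \cite{MNP,Nbook}. There are now optimal rates for an absorption coefficient in the heat equation \cite{Kek}, consistency for Navier--Stokes data assimilation \cite{NT}, and Bernstein--von Mises theorems for evolution equations \cite{Nbvm}. In these three works, as in \cite{BGK}, the observations fill the spatial domain. The same is true of the stability theory for scalar image velocimetry \cite{BGO}. Logarithmic statistical rates are known for the Calder\'on problem \cite{AN}, where the data are a noisy boundary operator.

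Deterministic problems with very sparse data have their own history. In one space dimension, coefficients of parabolic equations can be recovered from a time trace at a point; see for example \cite{Pie}. In higher dimensions, a single source can be designed to carry infinitely many probing waves \cite{HLO,FKi}, and a single generic solution can determine a potential \cite{FKr}, provided that the response is recorded on a hypersurface or an open set. Conversely, one observation point suffices for some semilinear equations if infinitely many inputs are allowed \cite{ST}. With one point source and one point receiver, uniqueness for wave equations has been obtained under symmetry assumptions on the coefficient; see \cite{BV} and its references. Single random measurements are the subject of the recent preprint \cite{Rand}. We take from \cite{HLO,FKi} the idea of packing many waves into one input. Here all of them must be separated again from one scalar signal, and with almost no loss if the rate is to be optimal. We know of no earlier uniqueness theorem or rate for the problem \eqref{eq:ad}--\eqref{eq:data}.

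Section~\ref{sec:prelim} fixes the setting, and Section~\ref{sec:main} states the results and outlines the argument. Section~\ref{sec:sep} shows how to extract one wave from the signal. Uniqueness and stability are proved in Section~\ref{sec:inv}, convergence of the posterior in Section~\ref{sec:post}, and the lower bound in Section~\ref{sec:lower}. Random initial conditions are treated in Section~\ref{sec:random}. The estimates for the solution map are collected in Appendix~\ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

We introduce the spaces of flows, extend \eqref{eq:ad} to complex times, and define the posterior. The notation $a\lesssim b$ means $a\le Cb$. Constants $c,C>0$ may depend on $d$, $\kappa$, $T$, the noise level, and the exponents and norm bounds in the statement at hand. They never depend on $N$ or on the frequency parameters $K,F,\Lambda$ introduced below, unless we say that these are fixed.

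\subsection{Spaces of Divergence-Free Flows}

Let $\Xi=2\pi\Z^d$ and $e_\xi(x)=e^{i\xi\cdot x}$ for $\xi\in\Xi$. Functions on $\T^d$ are identified with periodic functions on $\R^d$. The Wiener algebra $\A$ consists of the scalar or vector valued $f=\sum\hat f(\xi)e_\xi$ with $\norm f_\A=\sum|\hat f(\xi)|<\infty$. The \emph{spectrum} of $f$ is the support of $\hat f$.

\begin{Not}[Parameter spaces]
A \emph{flow} is a real, mean-free, divergence-free vector field in $\A$. The flows form a separable Banach space $\Fl$. Given $m^\star>m>d/2$, we write $H$ and $V$ for the flows in the Sobolev spaces $H^m$ and $H^{m^\star}$. For $s>d$ we set
\[
 B^s_R=\{v\in\Fl:\norm v_{C^s}\le R\},
\]
where for integer $s$ the space $C^s$ is understood as $C^{s-1,1}$.
\end{Not}

The embedding $V\subset H$ is compact and $H\subset\Fl$ is continuous. For $d=2$, $H$ and $V$ are the spaces of \cite{BGK}.

By Jackson's inequality, any $f\in C^s$ is within $C\varrho^{-s}\norm f_{C^s}$, in the uniform norm, of a function with spectrum in $\{|\xi|\le\varrho\}$. Cauchy--Schwarz on dyadic shells then gives $\sum_{|\xi|>\varrho}|\hat f(\xi)|\lesssim\varrho^{d/2-s}\norm f_{C^s}$. In particular $B^s_R$ is compact in $\Fl$. Let $\cov(\mathcal K,\epsilon)$ be the least number of closed $\A$-balls of radius $\epsilon$, centered in $\mathcal K$, that cover $\mathcal K$. Truncating the Fourier series and discretizing its coefficients yields
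\begin{equation}\label{eq:entropy}
 \log\cov(B^s_R,\epsilon)\lesssim\epsilon^{-d/(s-d/2)}\log(1/\epsilon),\qquad0<\epsilon\le\tfrac12.
\end{equation}

\subsection{The Advection-Diffusion Problem in Complex Time}

Replacing $(t,x,v)$ by $(\kappa t,x-x_0,v/\kappa)$ changes only the constants in our results. We therefore take $\kappa=1$ and $x_0=0$ from now on.

For divergence-free $v\in\A$, possibly complex valued, $\mathcal L_v=\Delta-v\cdot\nabla$ is a lower order perturbation of $\Delta$. It generates a holomorphic semigroup $S_v(t)$, $\re t>0$, on $L^2(\T^d)$. We need bounds on the discs
\[
 D_\tau=\{t\in\mathbb C\setminus\{0\}:\re(1/t)>\tau\},\qquad\tau>0,
\]
which have the interval $(0,1/\tau)$ as a diameter and touch the imaginary axis at the origin.

\begin{Prop}[Solution map in complex time]\label{prop:sol}
Let $\tau,R>0$, and let $v,\tv$ be divergence-free with $\norm v_\A,\norm\tv_\A\le R$. For $f\in\A$, the map $t\mapsto S_v(t)f$ is holomorphic from $\{\re t>0\}$ to $\A$. Uniformly in $t\in D_\tau$,
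\begin{equation}\label{eq:solA}
 \norm{S_v(t)f}_\A\lesssim\norm f_\A,\qquad\norm{(S_v(t)-S_{\tv}(t))f}_\A\lesssim\norm{v-\tv}_\A\norm f_\A.
\end{equation}
If $\Delta W=-\lambda W$, then, integrating along the segment from $0$ to $t$,
\begin{equation}\label{eq:eigen}
 e^{\lambda t}S_v(t)W=W-\int_0^te^{\lambda t'}S_v(t')(v\cdot\nabla W)\,dt'.
\end{equation}
\end{Prop}

The proof is in Appendix~\ref{sec:app}.

\begin{Def}[Forward map $\G$]
For a real $\theta_0\in\A$ and $v\in\Fl$, the signal at the probe is $\G(v)(t)=(S_v(t)\theta_0)(0)$.
\end{Def}

By \eqref{eq:solA}, $\G:\Fl\to L^\infty(0,T)$ is Lipschitz on bounded sets. By the maximum principle, $|\G(v)(t)|\le\norm{\theta_0}_\infty$ for $t>0$.

\subsection{Bayesian Setting}

Fix a true flow $\vt\in\Fl$. Let the times $t_j$ be uniform on $[0,T]$ and let $\eta_j\sim N(0,\sigma_\eta^2)$, all independent. We observe $t_j$ and $\data_j=\G(\vt)(t_j)+\eta_j$. A Borel prior $\mu_0$ on $\Fl$ gives the posterior
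\begin{equation}\label{eq:post}
 \post(dv)=\frac1{Z_N}\exp\Big[-\frac1{2\sigma_\eta^2}\sum_{j=1}^N\big(\data_j-\G(v)(t_j)\big)^2\Big]\mu_0(dv),
\end{equation}
where $Z_N$ makes the total mass one.

\section{Statement of the Main Results}\label{sec:main}

The initial condition is a sum of the real plane waves
\[
 W_\xi(x)=\cos(\xi\cdot x)+\sin(\xi\cdot x),\qquad\text{for which}\qquad(1+i)W_\xi=e_\xi+ie_{-\xi}.
\]
At each scale the wave vectors have closely spaced directions and well separated lengths. For $d=2$ they can be placed along a spiral.

\begin{Def}[The initial condition]\label{def:dye}
Let $\Lambda_j=4^j$ and $M_j=(\Lambda_j/j)^{1/d}$. Choose unit vectors $\omega_{j,1},\dots,\omega_{j,n_j}$, with $n_j\le C_dM_j^{d-1}$, such that every unit vector is within $1/(2M_j)$ of one of them. Let $\xi_{j,l}$ be a point of $\Xi$ nearest to $\Lambda_j\big(1+\frac l{n_j+1}\big)\omega_{j,l}$. Since $\Lambda_j/(n_j+1)\gtrsim jM_j$, there is a $j_0=j_0(d)$ such that for $j\ge j_0$
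\begin{equation}\label{eq:freq}
 \Lambda_j\le|\xi_{j,l}|\le2\Lambda_j,\qquad\big||\xi_{j,l}|-|\xi_{j,l'}|\big|\ge c\,jM_j|l-l'|,
\end{equation}
and every unit vector is within $1/M_j$ of some $\xi_{j,l}/|\xi_{j,l}|$. Set
\begin{equation}\label{eq:dye}
 \theta_0=\sum_{j\ge j_0}\frac1{\Lambda_j}\sum_{l=1}^{n_j}W_{\xi_{j,l}}.
\end{equation}
\end{Def}

As $n_j/\Lambda_j\lesssim\Lambda_j^{-1/d}$, this function lies in $\A$ and in $C^{1/d}$. It depends only on the dimension, and not on $\kappa$, $T$, or the size or smoothness of the flow. A constant may be added to make it positive.

\begin{Thm}[Identification from one point]\label{thm:id}
Let $\theta_0$ be given by \eqref{eq:dye}.
\begin{itemize}
\item[(i)] If $v,\tv\in\Fl$ and $\G(v)=\G(\tv)$ on a set of times with an accumulation point in $(0,\infty)$, then $v=\tv$.
\item[(ii)] Let $s>d$ and $R,T>0$. There are $C,\epsilon_0>0$ such that, if $v,\tv\in B^s_R$ and $\norm{\G(v)-\G(\tv)}_{L^2(0,T)}\le\epsilon\le\epsilon_0$, then
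\[
 \norm{v-\tv}_\infty\le C\Big(\frac{(\log\log(1/\epsilon))^2}{\log(1/\epsilon)}\Big)^{s/d}.
\]
\end{itemize}
\end{Thm}

\begin{Thm}[Convergence of the posterior]\label{thm:post}
Let $\theta_0$ be given by \eqref{eq:dye}.
\begin{itemize}
\item[(i)] Suppose that $\vt\in H$ belongs to the support of $\mu_0$ in $\Fl$, and that
\begin{equation}\label{eq:tail}
 \lim_{R\to\infty}\sup_N\post(\norm v_V>R)=0\quad\text{a.s.}
\end{equation}
Then $\post\rightharpoonup\delta_{\vt}$ weakly in $H$, almost surely.
\item[(ii)] Let $s>d$ and $\vt\in B^s_R$. Suppose that, for some $b>0$ and all small $\epsilon>0$,
\begin{equation}\label{eq:ratehyp}
 \mu_0(\norm{v-\vt}_\A\le\epsilon)\ge\exp(-\epsilon^{-b}),\qquad\text{and that}\qquad\post(B^s_R)\to1\quad\text{a.s.}
\end{equation}
Then there is a $C$, depending on $\mu_0$ and $\vt$ only through $b$ and $R$, such that
\[
 \post\big(\norm{v-\vt}_\infty>C\delta_N\big)\to0\quad\text{a.s.},\qquad\delta_N=\Big(\frac{(\log\log N)^2}{\log N}\Big)^{s/d}.
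\]
\end{itemize}
\end{Thm}

\begin{Cor}[Priors attaining the rate]\label{cor:priors}
Let $s>d$ and let $\theta_0$ be given by \eqref{eq:dye}.
\begin{itemize}
\item[(i)] For each $R$ there are a constant $C$ and a prior, independent of $N$, such that \eqref{eq:ratehyp} holds for every $\vt\in B^s_R$ and
$\sup_{\vt\in B^s_R}\E\,\post(\norm{v-\vt}_\infty>C\delta_N)\to0$.
\item[(ii)] If $\mu_0$ is any prior with $\mu_0(C^s)=1$, for instance a Gaussian one, then $\mu_0$-almost every $\vt$ satisfies the hypotheses of Theorem~\ref{thm:post}(ii) for some $R$.
\end{itemize}
\end{Cor}

\begin{Thm}[Optimality of the exponent]\label{thm:lower}
Fix finitely many bounded initial conditions and finitely many probe positions, and let $s>d$ and $R,T>0$. Suppose that each of $N$ readings is taken from one of these experiments, at one of these probes, at a time in $(0,T]$, with independent $N(0,\sigma_\eta^2)$ noise. The choices may depend on earlier readings. There is a $c>0$ such that for every such scheme and all estimators $\hat v_N$, randomized or not,
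\[
 \liminf_{N\to\infty}\ \sup_{\vt\in B^s_R}\Prob\Big(\norm{\hat v_N-\vt}_\infty\ge c\,(\log N\log\log N)^{-s/d}\Big)\ge\frac12.
\]
\end{Thm}

A draw from a posterior is a randomized estimator, so no prior achieves a better exponent uniformly over $B^s_R$. The last result shows that identifiability does not depend on the special form of \eqref{eq:dye}.

\begin{Thm}[Almost every initial condition]\label{thm:random}
Let $\bar\theta\in\A$ be real, and let $\alpha>0$, $\gamma>d$ and $s>d(\gamma+\frac12)$. With $g_\xi$ independent standard normal variables, set
\[
 \theta_0=\bar\theta+\alpha\sum_{\xi\in\Xi\setminus\{0\}}|\xi|^{-\gamma}g_\xi W_\xi.
\]
For almost every such $\theta_0$, the conclusion of Theorem~\ref{thm:id}(i) holds for all pairs of $C^s$ flows simultaneously. If $m^\star>s+d/2$, then Theorem~\ref{thm:post}(i) holds for these $\theta_0$ and every $\vt\in V$.
\end{Thm}

\begin{Rmk}[Conditions on the prior]
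Condition \eqref{eq:tail} is the tail condition of \cite{BGK}, in the equivalent form given there, and our support condition follows from theirs. The tail conditions in \eqref{eq:tail} and \eqref{eq:ratehyp} are automatic for priors carried by a ball of $V$ and by $B^s_R$, respectively. For an untruncated Gaussian prior, Corollary~\ref{cor:priors}(ii) covers almost every true flow. We do not know whether the exceptional set can be removed with one probe.
\end{Rmk}

\begin{Rmk}[Choice of the initial condition]
Some restriction on $\theta_0$ is necessary, as the laminar example in \cite{BGK} shows. By Theorem~\ref{thm:random}, an arbitrarily small perturbation of any prescribed finite smoothness removes every such obstruction among sufficiently smooth flows. We prove the optimal rate only for \eqref{eq:dye}, and we do not determine the correct power of $\log\log N$.
\end{Rmk}

We close the section with an outline of the proof. The signal is holomorphic in time, so it determines its values at $t=rh$, where $r>0$ and $h=1/(2+2i\Lambda)$ with $\Lambda$ large. These times are nearly imaginary, and there the equation propagates waves. For $|\xi|\approx\Lambda$ and $\zeta=\xi/\Lambda$, geometric optics predicts
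\begin{equation}\label{eq:heur}
 (S_v(rh)e_\xi)(0)\approx e^{-rh|\xi|^2}\exp\Big(-\frac12\int_0^r\zeta\cdot v(\rho\zeta)\,d\rho\Big).
\end{equation}
The first factor oscillates rapidly in $r$, at a frequency set by $|\xi|$. The second is a slow modulation that records the radial component of $v$ along the ray in the direction $\xi$. By periodicity, the radial component on $\R^d$ determines all of $v$.

To resolve $v$ at the length $1/K$ one needs $K^{d-1}$ directions, and each modulation occupies a frequency band of width $K$. These bands fit side by side if $\Lambda\gtrsim K^d$. Analytic continuation from noisy real-time data reaches $\Lambda\approx\log N$. Hence $K\approx(\log N)^{1/d}$, and the error should be $K^{-s}$.

Two difficulties stand between this count and a proof.
\begin{itemize}
\item[(i)] The error in \eqref{eq:heur} is in general far larger than $K^{-s}$. We need its \emph{difference} for two flows to be a small multiple of $\norm{v-\tv}_\infty$. However, $S_v(rh)$ is not bounded on $L^\infty$ uniformly in $\Lambda$, and passing through $L^2$ or $\A$ loses a power of $K$.
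\item[(ii)] The modulations are not band-limited, so each of the infinitely many waves in $\theta_0$ leaks into the band of every other one.
\end{itemize}
For (i) we work in a Banach algebra adapted to the scale $K$ and use analyticity in $v$. For (ii), identity \eqref{eq:eigen} bounds the leakage by the inverse distance between the bands, with no use of derivatives of $v$.

\section{Separation of Frequencies in the Signal}\label{sec:sep}

Throughout this section
\begin{equation}\label{eq:param}
 K,F\ge1,\qquad\Lambda\ge K^2,\qquad h=\frac1{2+2i\Lambda},\qquad r_1=3\sqrt d+2,
\end{equation}
and $\xi\in\Xi$ satisfies $\Lambda\le|\xi|\le2\Lambda$. Writing $\zeta=\xi/\Lambda$, we have
\begin{equation}\label{eq:h}
 \frac1{3\Lambda}\le|h|\le\frac1{2\Lambda},\qquad0<|\xi|^2\re h\le2,\qquad|\zeta-2ih\xi|\le\frac2\Lambda.
\end{equation}
In particular $e^{\pm rh|\xi|^2}$ is bounded for $0\le r\le r_1$.

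Fix $\chi\in C_c^\infty((-1,1)^d)$ with $\chi\ge0$ and $\sum_{k\in\Z^d}\chi(\cdot-k)=1$. Let $\Box_k$ be the Fourier multiplier with symbol $\chi(\cdot/K-k)$, and put
\[
 \norm f_K=\sum_{k\in\Z^d}\norm{\Box_kf}_\infty.
\]
This is a rescaled norm of Sj\"ostrand's algebra \cite{Sj}, on which the free Schr\"odinger group is known to be bounded \cite{BGOR}. Fix also an even $\vartheta\in C_c^\infty(\{|z|<1\})$ with $0\le\vartheta\le1$ and $\vartheta=1$ for $|z|\le\frac12$. Let $P_K$ have symbol $\vartheta(\cdot/K)$, and set
\[
 E_K(v)=\norm{v-P_Kv}_K.
\]
The operator $P_K$ maps flows to flows, does not increase the $\A$-norm, and is bounded on $L^\infty$ uniformly in $K$. The next lemma is proved in Appendix~\ref{sec:app}.

\begin{Lem}[Properties of $\norm\cdot_K$]\label{lem:K}
\mbox{}
\begin{itemize}
\item[(i)] $\norm f_\infty\le\norm f_K\le\norm f_\A$ and $\norm{fg}_K\lesssim\norm f_K\norm g_K$. If $f$ has spectrum in the ball of radius $K$, then $\norm{\nabla^nf}_K\lesssim K^n\norm f_\infty$ for $n=0,1,2$.
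\item[(ii)] $E_K(v)\to0$ as $K\to\infty$ for every $v\in\A$. If $s>d$, then $E_K(v)\lesssim K^{-s}\norm v_{C^s}$.
\item[(iii)] Let $v,\tv$ be complex and divergence-free, with $\norm v_K,\norm\tv_K\le R$. For $0<r\le r_1$, $S_v(rh)f$ depends holomorphically on $v$, and
\[
 \norm{S_v(rh)f}_K\lesssim\norm f_K,\qquad\norm{(S_v(rh)-S_{\tv}(rh))f}_K\lesssim\norm{v-\tv}_K\norm f_K.
\]
\end{itemize}
\end{Lem}

We now define the filter that isolates the wave $W_\xi$. Fix a real $\psi\in C_c^\infty((\frac18,r_1))$ equal to $1$ on $[\frac14,r_1-1]$. Fix a real Schwartz function $\phi$ with $\int\phi=1$ whose Fourier transform is supported in $[-1,1]$, and let $\phi_F(r)=F\phi(Fr)$.

\begin{Def}[Demodulation operator $\D_\xi$]
For $y$ holomorphic in $\{\re t>0\}$, let
\[
 \D_\xi y=\re(\phi_F*g),\qquad g(r)=(1+i)\,\psi(r)\,e^{rh|\xi|^2}y(rh).
\]
\end{Def}

This operator is real-linear. With $\norm g_{C^1}=\max(\norm g_\infty,\norm{g'}_\infty)$, it satisfies
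\begin{equation}\label{eq:Dcrude}
 \norm{\D_\xi y}_{C^1}\lesssim F\sup_{1/8\le r\le r_1}|y(rh)|.
\end{equation}
In the rest of the section $v,\tv$ are flows with $\norm v_\A,\norm\tv_\A\le R$, and
\[
 w=v-\tv,\qquad y_{\xi'}(t)=\big((S_v(t)-S_{\tv}(t))W_{\xi'}\big)(0)\quad(\xi'\in\Xi).
\]

\begin{Lem}[Leakage between bands]\label{lem:leak}
We have $\norm{\D_\xi y_\xi}_{C^1}\lesssim\norm w_K$. For every $\xi'\in\Xi$ with $\big||\xi'|-|\xi|\big|\ge6F$,
\[
 \norm{\D_\xi y_{\xi'}}_{C^1}\lesssim\frac{F|\xi'|}{\big||\xi'|^2-|\xi|^2\big|}\,\norm w_K.
\]
\end{Lem}

\begin{proof}
By \eqref{eq:eigen}, $y_{\xi'}(rh)=\int_0^re^{-(r-\rho)h|\xi'|^2}f(\rho)\,d\rho$, where
\[
 f(\rho)=-h\big[S_v(\rho h)(v\cdot\nabla W_{\xi'})-S_{\tv}(\rho h)(\tv\cdot\nabla W_{\xi'})\big](0).
\]
Since $\norm{\nabla W_{\xi'}}_K\le\norm{\nabla W_{\xi'}}_\A\lesssim|\xi'|$, Lemma~\ref{lem:K} gives $|f|\lesssim|h||\xi'|\norm w_K$ on $(0,r_1]$. As $\re h>0$, the same bound holds for $y_{\xi'}(rh)$. Let $g$ be the function in the definition of $\D_\xi y_{\xi'}$, and let $\nu=h(|\xi'|^2-|\xi|^2)$. Then
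\[
 g'+\nu g=(1+i)e^{rh|\xi|^2}\big(\psi'(r)y_{\xi'}(rh)+\psi(r)f(r)\big),
\]
so that
\[
 \norm g_\infty+\norm{g'+\nu g}_\infty\lesssim|h||\xi'|\norm w_K.
\]
For $\xi'=\xi$ we have $\nu=0$, and the first claim follows.

In the second case \eqref{eq:h} gives $|\nu|\ge2F$. The function $G=\phi_F*g$ has Fourier support in $[-F,F]$, so $\norm{G'}_\infty\le F\norm G_\infty$ by Bernstein's inequality. Hence
\[
 \tfrac12|\nu|\norm G_\infty\le\norm{G'+\nu G}_\infty\lesssim|h||\xi'|\norm w_K.
\]
Since $\norm G_{C^1}\le F\norm G_\infty$, the second claim follows.
\end{proof}

The next lemma is the rigorous form of \eqref{eq:heur}. For $0\le r\le r_1$ put
\[
 b^\xi_v(r)=e^{rh|\xi|^2}(S_v(rh)e_\xi)(0),\qquad a^\xi_v(r)=\exp\Big(-\frac12\int_0^r\zeta\cdot v(\rho\zeta)\,d\rho\Big).
\]

\begin{Lem}[Geometric optics for differences]\label{lem:go}
If $v$ and $\tv$ have spectrum in the ball of radius $K$, then
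\[
 \norm{(b^\xi_v-b^\xi_{\tv})-(a^\xi_v-a^\xi_{\tv})}_{C^1[0,r_1]}\lesssim\frac{K^2}\Lambda\norm w_\infty.
\]
\end{Lem}

\begin{proof}
Let $X$ be the space of complex divergence-free fields with spectrum in that ball, with the uniform norm. For $u\in X$ with $\norm u_\infty\le R+1$, define
\[
 g(r,x)=-\tfrac12\,\zeta\cdot u(x+r\zeta)\,\exp\Big(-\frac12\int_0^r\zeta\cdot u(x+\rho\zeta)\,d\rho\Big).
\]
Then $g(r,0)=(a^\xi_u)'(r)$ and $\partial_rg=\zeta\cdot(\nabla g-\frac12ug)$. The prefactor and the exponent are bounded and have spectrum in the ball of radius $K$. Lemma~\ref{lem:K}(i), the exponential series and the product rule therefore give $\norm{\nabla^ng(r)}_K\lesssim K^n$ for $n\le2$.

Set $\Phi(r)=e^{-rh|\xi|^2}e_\xi\,g(r)$. A direct computation shows that
\[
 \partial_r\Phi-h\mathcal L_u\Phi=e^{-rh|\xi|^2}e_\xi\Big[(\zeta-2ih\xi)\cdot(\nabla g-\tfrac12ug)-h(\Delta g-u\cdot\nabla g)\Big].
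\]
By \eqref{eq:h} and $\norm{e_\xi}_K\le1$, the right side is $O(K^2/\Lambda)$ in $\norm\cdot_K$. Likewise $\norm{\Phi(0)+h\,u\cdot\nabla e_\xi}_K\lesssim1/\Lambda$. Duhamel's formula and Lemma~\ref{lem:K}(iii) yield
\[
 \norm{\Phi(r)+hS_u(rh)(u\cdot\nabla e_\xi)}_K\lesssim K^2/\Lambda.
\]
By \eqref{eq:eigen}, $(b^\xi_u)'(r)=-he^{rh|\xi|^2}\big(S_u(rh)(u\cdot\nabla e_\xi)\big)(0)$. Evaluating the last estimate at $x=0$, we find
\[
 |(b^\xi_u-a^\xi_u)'(r)|\lesssim K^2/\Lambda.
\]

For fixed $r$, the map $u\mapsto(b^\xi_u-a^\xi_u)'(r)$ is holomorphic on $X$, and we have bounded it on the ball of radius $R+1$. By Cauchy's estimate it is Lipschitz on the ball of radius $R$, with constant $O(K^2/\Lambda)$. This is the claimed bound for the derivatives. The bound for the values follows by integration, since $b^\xi_u(0)=a^\xi_u(0)=1$.
\end{proof}

\begin{Lem}[Detection of a difference]\label{lem:detect}
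There are $c,C,L_0>0$, depending only on $d$ and $R$, with the following property. Suppose $F\ge L_0K$ and $\Lambda\ge L_0K^2$. For each pair $v,\tv$ there is a unit vector $\omega$ such that
\[
 \norm{\D_\xi y_\xi}_{C^1}\ge c\norm w_\infty-C\big(E_K(v)+E_K(\tv)\big)
\]
for all $\xi\in\Xi$ with $\Lambda\le|\xi|\le2\Lambda$ and $\big|\xi/|\xi|-\omega\big|\le1/F$.
\end{Lem}

\begin{proof}
Replacing $v,\tv$ by $P_Kv,P_K\tv$ changes $\norm w_\infty$ by at most $E_K(v)+E_K(\tv)$. By the first bound of Lemma~\ref{lem:leak}, applied to the pairs $(v,P_Kv)$ and $(\tv,P_K\tv)$, it changes $\D_\xi y_\xi$ by at most a multiple of this quantity. So we may assume that both flows have spectrum in the ball of radius $K$, and prove that $\norm{\D_\xi y_\xi}_{C^1}\gtrsim\norm w_\infty$.

We have
\[
 (1+i)e^{rh|\xi|^2}y_\xi(rh)=(b^\xi_v-b^\xi_{\tv})(r)+i\,(b^{-\xi}_v-b^{-\xi}_{\tv})(r).
\]
Let $q=\psi\,(a^\xi_v-a^\xi_{\tv})$. The functions $a^{\pm\xi}_v$, $a^{\pm\xi}_{\tv}$ are real, so Lemma~\ref{lem:go} for $\xi$ and $-\xi$ gives $\norm{\D_\xi y_\xi-\phi_F*q}_{C^1}\lesssim K^2\Lambda^{-1}\norm w_\infty$. The formula for $a^\xi_v$ and Bernstein's inequality give $\norm{q'}_{C^1}\lesssim K\norm w_\infty$, whence $\norm{\phi_F*q-q}_{C^1}\lesssim KF^{-1}\norm w_\infty$. Therefore
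\begin{equation}\label{eq:Dq}
 \norm{\D_\xi y_\xi-q}_{C^1}\lesssim L_0^{-1}\norm w_\infty.
\end{equation}

It remains to bound $q$ from below. If $\mathbf e_n$ is a coordinate vector, periodicity gives
\[
 w_n(x)=(x+\mathbf e_n)\cdot w(x+\mathbf e_n)-x\cdot w(x).
\]
Letting $x$ range over $[1,2]^d$, we find $x_*\in[1,3]^d$ with $|x_*\cdot w(x_*)|\ge\norm w_\infty/(2\sqrt d)$. Take $\omega=x_*/|x_*|$ and $x=|x_*|\xi/|\xi|$, so that $|x-x_*|\le3\sqrt d/F$. On the ball of radius $3\sqrt d$, the gradient of $z\mapsto z\cdot w(z)$ is $O(K\norm w_\infty)$. For large $L_0$ it follows that $|x\cdot w(x)|\ge\norm w_\infty/(4\sqrt d)$.

Now $x=r\zeta$ with $r\in[\frac12,3\sqrt d]$, and $\psi=1$ near this $r$. Moreover
\[
 x\cdot v(x)=-2r\,(a^\xi_v)'(r)/a^\xi_v(r),
\]
and similarly for $\tv$. The functions $a^\xi_v$, $a^\xi_{\tv}$ are bounded below and bounded in $C^1$ in terms of $d$ and $R$. Hence $|x\cdot w(x)|\lesssim\norm q_{C^1}$. Together with \eqref{eq:Dq}, this proves the lemma once $L_0$ is large enough.
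\end{proof}

\section{Stability of the Inverse Map}\label{sec:inv}

In this section $\theta_0$ is given by \eqref{eq:dye}. We first control the flow by the signal at complex times, and then pass to real times. Write $h_j=1/(2+2i\Lambda_j)$.

\begin{Prop}[Inversion at scale $j$]\label{prop:scale}
For each $R$ there are $L\ge1$ and $j_1\ge j_0$ with the following property. For $j\ge j_1$, $K=M_j/L^2$, and all flows with $\norm v_\A,\norm\tv_\A\le R$,
\[
 \norm{v-\tv}_\infty\lesssim\Lambda_j^2\sup_{1/8\le r\le r_1}\big|(\G(v)-\G(\tv))(rh_j)\big|+E_K(v)+E_K(\tv).
\]
\end{Prop}

\begin{proof}
Let $L\ge\max(L_0,1)$, to be fixed below, and take $j$ so large that $K\ge1$. We apply Section~\ref{sec:sep} with $\Lambda=\Lambda_j$ and $F=M_j/L=LK$. Note that $\Lambda_j\ge M_j^2=L^4K^2$. The constants below do not depend on $L$. Write $w=v-\tv$, $y=\G(v)-\G(\tv)$ and $E=E_K(v)+E_K(\tv)$.

By Lemma~\ref{lem:detect} and the density of the directions in Definition~\ref{def:dye}, some $\xi=\xi_{j,l}$ satisfies
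\[
 \norm{\D_\xi y_\xi}_{C^1}\ge c\norm w_\infty-CE.
\]
Since \eqref{eq:dye} converges in $\A$,
\[
 \Lambda_j\D_\xi y=\D_\xi y_\xi+\sum_{(j',l')\ne(j,l)}\frac{\Lambda_j}{\Lambda_{j'}}\,\D_\xi y_{\xi_{j',l'}}.
\]
By \eqref{eq:freq}, the length of every other wave vector differs from $|\xi|$ by at least a fixed multiple of $M_j$. This exceeds $6F$ if $L$ is large, so Lemma~\ref{lem:leak} applies. We claim that
\begin{equation}\label{eq:sum}
 \sum_{(j',l')\ne(j,l)}\frac{\Lambda_j}{\Lambda_{j'}}\,\frac{|\xi_{j',l'}|}{\big||\xi_{j',l'}|^2-|\xi|^2\big|}\lesssim\frac1{M_j}.
\end{equation}
\begin{itemize}
\item For $j'=j$, each term is $O(1/(jM_j|l-l'|))$. The sum is $O(1/M_j)$ because $\log(2n_j)\lesssim j$.
\item For $j'<j$, we have $|\xi_{j',l'}|\le\Lambda_j/2$, and each term is $O(1/\Lambda_j)$. The number of terms is $O(jM_j^{d-1})=O(\Lambda_j/M_j)$.
\item For $j'>j$, we have $|\xi_{j',l'}|\ge2|\xi|$, and each term is $O(\Lambda_j/\Lambda_{j'}^2)$. As $n_{j'}/\Lambda_{j'}\lesssim1/M_{j'}\le1/M_j$, the sum is $O(M_j^{-1}\sum_{j'>j}4^{j-j'})$.
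\end{itemize}
This proves \eqref{eq:sum}. By Lemma~\ref{lem:K}(i), $\norm w_K\le\norm{P_Kw}_K+E\lesssim\norm w_\infty+E$. Since $F/M_j=1/L$, we obtain
\[
 \Lambda_j\norm{\D_\xi y}_{C^1}\ge c\norm w_\infty-CE-\frac CL\big(\norm w_\infty+E\big).
\]
Fix $L$ so that also $C/L\le c/2$, and conclude with \eqref{eq:Dcrude} and $F\le\Lambda_j$.
\end{proof}

\begin{Lem}[Continuation to complex time]\label{lem:cont}
Let $v,\tv$ be flows with $\norm v_\A,\norm\tv_\A\le R$, and suppose that $y=\G(v)-\G(\tv)$ satisfies $\norm y_{L^2(0,T)}\le\epsilon\le1$. Then
\[
 |y(rh_j)|\lesssim\Lambda_j\,\epsilon^{c/\Lambda_j}\qquad\text{for }\tfrac18\le r\le r_1.
\]
\end{Lem}

\begin{proof}
Let $\tau=\min(1/r_1,1/(2T))$. By Proposition~\ref{prop:sol}, $y$ is bounded on $D_\tau$. For $0<t\le T$ the disc with center $t$ and radius $t$ lies in $D_\tau$, so $|y'(t)|\lesssim1/t$. Thus $ty(t)$ is Lipschitz on $[0,T]$ and vanishes at $0$. If its maximum modulus is $\beta$, then its modulus is at least $\beta/2$ on an interval of length $c\beta$. Hence $\beta\lesssim\epsilon^{2/3}$.

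The function $Y(z)=z^{-1}y(1/z)$ is therefore bounded and holomorphic for $\re z>\tau$, and it is $O(\epsilon^{2/3})$ on the ray $[1/T,\infty)$. Write $1/(rh_j)=\tau+p+iq$. Then $1/r_1\le p\le16$ and $q$ is comparable to $\Lambda_j$. The map $z\mapsto(z-\tau)^2$ takes the quadrant $\{\re z>\tau,\ \im z>0\}$ onto the upper half-plane. It shows that the harmonic measure of the ray in the quadrant, seen from $\tau+p+iq$, is at least
\[
 \frac1\pi\arctan\frac{2pq}{q^2+T^{-2}}\gtrsim\frac1{\Lambda_j}.
\]
The two-constants theorem gives $|Y(1/(rh_j))|\lesssim\epsilon^{c/\Lambda_j}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:id}]
In (i), the identity theorem gives $\G(v)=\G(\tv)$ throughout $\{\re t>0\}$. Let $j\to\infty$ in Proposition~\ref{prop:scale} and use Lemma~\ref{lem:K}(ii).

In (ii), Proposition~\ref{prop:scale} and Lemmas~\ref{lem:K}(ii) and~\ref{lem:cont} give
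\[
 \norm{v-\tv}_\infty\lesssim\Lambda_j^3\,\epsilon^{c/\Lambda_j}+(j/\Lambda_j)^{s/d},\qquad j\ge j_1.
\]
Put $Q=\log(1/\epsilon)$ and $c'=c/(3+s/d)$. Take the largest $j$ with $\Lambda_j\le c'Q/\log Q$; it is at least $j_1$ when $\epsilon$ is small. The first term is then $O(Q^{-s/d})$, and the second is $O\big(((\log Q)^2/Q)^{s/d}\big)$.
\end{proof}

\section{Convergence of Posterior Measures to the True Flow}\label{sec:post}

We first show that the posterior identifies the true signal. The argument is a simple form of the method of \cite{Sch,GGV}. Crude bounds suffice, because Theorem~\ref{thm:id}(ii) involves only the logarithm of the error in the signal.

\begin{Lem}[Identification of the signal]\label{lem:signal}
Let $\theta_0\in\A$ be real and let $\mathcal K\subset\Fl$ be compact. There are $c_0,c>0$, depending on $\mathcal K$ and $\vt$ only through a bound for their $\A$-norms, such that for $0<\epsilon\le1$
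\[
 \post\big(v\in\mathcal K:\norm{\G(v)-\G(\vt)}_{L^2(0,T)}\ge\epsilon\big)\le\frac{e^{-cN\epsilon^2}}{\mu_0(\norm{v-\vt}_\A\le c_0\epsilon^2)}
\]
outside an event of probability at most $\big(1+\cov(\mathcal K,c_0\epsilon^2)\big)e^{-cN\epsilon^2}$.
\end{Lem}

\begin{proof}
Put $f_v=\G(v)-\G(\vt)$. The posterior is proportional to $e^{\ell(v)}\mu_0(dv)$, where
\[
 \ell(v)=\sigma_\eta^{-2}\sum_{j=1}^N\big(\eta_jf_v(t_j)-\tfrac12f_v(t_j)^2\big),\qquad\ell(\vt)=0.
\]
Outside an event of probability $e^{-cN}$ we have $\sum|\eta_j|\le2\sigma_\eta N$. Then \eqref{eq:solA} gives $|\ell(v)-\ell(\tv)|\le C_1N\norm{v-\tv}_\A$ on the union of $\mathcal K$ and the unit ball about $\vt$.

Let $\mathcal K'$ be the set in the statement. Since $f_v$ is bounded, there is a $c_1>0$ such that, for $v\in\mathcal K'$,
\[
 \E e^{\ell(v)/2}=\Big(\frac1T\int_0^Te^{-f_v(t)^2/(8\sigma_\eta^2)}dt\Big)^N\le e^{-4c_1N\epsilon^2}.
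\]
By Markov's inequality, $\Prob(\ell(v)>-4c_1N\epsilon^2)\le e^{-2c_1N\epsilon^2}$.

Take $c_0=\min(1,c_1/(2C_1))$. The set $\mathcal K'$ contains a $2c_0\epsilon^2$-net with at most $\cov(\mathcal K,c_0\epsilon^2)$ points. A union bound over this net shows that, with the stated probability, $\ell\le-3c_1N\epsilon^2$ on $\mathcal K'$ while $\ell\ge-c_1N\epsilon^2$ on $\{\norm{v-\vt}_\A\le c_0\epsilon^2\}$. These two bounds give the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:post}]
(i) For integers $R,n\ge1$, the set $\mathcal K=\{\norm v_V\le R,\ \norm{v-\vt}_H\ge1/n\}$ is compact in $\Fl$ and does not contain $\vt$. The map $\G$ is continuous, and it is injective by Theorem~\ref{thm:id}(i). So $\norm{\G(v)-\G(\vt)}_{L^2(0,T)}$ is bounded below on $\mathcal K$ by some $\epsilon>0$. Lemma~\ref{lem:signal} and the Borel--Cantelli lemma give $\post(\mathcal K)\to0$ almost surely, for all $R$ and $n$. Letting $R\to\infty$ and using \eqref{eq:tail}, we get $\post(\norm{v-\vt}_H\ge1/n)\to0$ for every $n$. This is the asserted weak convergence.

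(ii) Apply Lemma~\ref{lem:signal} with $\mathcal K=B^s_R$ and $\epsilon=N^{-\beta}$. If $\beta>0$ is small in terms of $b$, $s$ and $d$, then \eqref{eq:entropy} and \eqref{eq:ratehyp} give
\[
 \log\cov(B^s_R,c_0\epsilon^2)-\log\mu_0(\norm{v-\vt}_\A\le c_0\epsilon^2)=o(N^{1-2\beta}).
\]
For large $N$, both the posterior mass and the exceptional probability in the lemma are then at most $\exp(-\frac c2N^{1-2\beta})$. By Theorem~\ref{thm:id}(ii), every $v\in B^s_R$ with $\norm{\G(v)-\G(\vt)}_{L^2(0,T)}<N^{-\beta}$ satisfies $\norm{v-\vt}_\infty\le C\delta_N$. The Borel--Cantelli lemma and $\post(B^s_R)\to1$ finish the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:priors}]
Write $\cov_k=\cov(B^s_R,2^{-k})$.

(i) As in \cite{GGV}, let $\mu_0=\sum_{k\ge1}2^{-k}\nu_k$, where $\nu_k$ is uniform on a minimal $2^{-k}$-net of $B^s_R$. Then $\mu_0(B^s_R)=1$, and every closed ball of radius $2^{-k}$ centered in $B^s_R$ has mass at least $2^{-k}/\cov_k$. By \eqref{eq:entropy}, the conditions \eqref{eq:ratehyp} hold uniformly in $\vt\in B^s_R$. All bounds in the preceding proof are then uniform as well.

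(ii) It suffices to treat $\mu_0$-almost every $\vt\in B^s_R$, for each integer $R$. Let $U_k$ be the set of $\vt\in B^s_R$ with
\[
 \mu_0(\norm{v-\vt}_\A\le2^{1-k})<2^{-k}/\cov_k.
\]
Any ball of radius $2^{-k}$ that meets $U_k$ has mass less than $2^{-k}/\cov_k$, so $\mu_0(U_k)\le2^{-k}$. Almost every $\vt$ thus lies in only finitely many $U_k$. With \eqref{eq:entropy}, this gives the first condition in \eqref{eq:ratehyp}.

For the second we use Doob's argument \cite{Doob}. Draw $\vt$ from $\mu_0$, so that $\post(B^s_R)$ is the conditional probability of $\{\vt\in B^s_R\}$ given $N$ observations. The strong law of large numbers recovers the Fourier coefficients of $\G(\vt)\in L^2(0,T)$ from the full sequence of observations. The set $\G(B^s_R)$ is compact, and by injectivity $\{\vt\in B^s_R\}=\{\G(\vt)\in\G(B^s_R)\}$. Up to a null set, this event is therefore measurable with respect to the observations. By martingale convergence, $\post(B^s_R)\to1$ almost surely on it. Fubini's theorem completes the proof.
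\end{proof}

\section{Optimality of the Rate}\label{sec:lower}

We show that only $O(\log N\log\log N)$ features of a flow supported away from the probes affect the signals by more than $C/N$. Instability arguments based on such a compression go back to Mandache \cite{Man}. The use of the Borsuk--Ulam theorem follows \cite{DHM}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix a closed cube $Q\subset\T^d$ at distance $\varrho>0$ from all probes, and a nonzero divergence-free $U\in C_c^\infty((0,1)^d;\R^d)$. Such a field has mean zero. Divide $Q$ into $n=k^d$ equal cubes, and let $U_1,\dots,U_n$ be the translated and dilated copies of $U$ supported in them. For $z$ in the unit sphere $\Sigma$ of $(\R^n,|\cdot|_\infty)$, set
\[
 v_z=c_1k^{-s}\sum_{l=1}^nz_lU_l.
\]
For a small $c_1$, independent of $k$, we have $v_z\in B^s_R$. Also $\norm{v_z}_\infty=c_1\norm U_\infty n^{-s/d}$.

For each experiment and each probe, let $y_z(t)$ be the difference between the signals produced by $v_z$ and $-v_z$. It is real for real $t$, and it is continuous and odd in $z$.

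\emph{Short times.} The signal for $\pm v_z$ is $\E\,\theta_0(X^\pm_t)$, where $dX^\pm=\mp v_z(X^\pm)\,dt+\sqrt2\,dB$ starts at the probe and $B$ is a Brownian motion. The two processes agree until $\sqrt2\,|B|$ reaches $\varrho$. Hence $|y_z(t)|\le Ce^{-c_2/t}$, and so $|y_z(t)|\le C/N$ for $t\le t_*=c_2/\log N$.

\emph{Remaining times.} Let $T_a=(3/4)^aT$ for $a=0,1,\dots$. The interval $[t_*,T]$ is covered by $O(\log\log N)$ of the intervals $[\frac34T_a,T_a]$. By Remark~\ref{rmk:sector}, $y_z$ is holomorphic in each disc $|t-T_a|<T_a/2$, with a bound independent of $a$, $n$ and $z$. We require $y_z$ to vanish to order $p=\lceil\log_2N\rceil$ at each of these $T_a$, for every experiment and probe. The Schwarz lemma then gives $|y_z|\le C2^{-p}\le C/N$ on $[t_*,T]$.

These requirements are $O(\log N\log\log N)$ real equations, each continuous and odd in $z$. Let $n$ be the smallest $d$-th power exceeding their number. By the Borsuk--Ulam theorem they have a common solution $z\in\Sigma$. For this $z$, all signals of $v_z$ and $-v_z$ differ by at most $C/N$ on $(0,T]$, while
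\[
 \norm{v_z}_\infty\ge c\,(\log N\log\log N)^{-s/d}.
\]

By the chain rule for relative entropy, the laws of the $N$ readings under $v_z$ and $-v_z$ have relative entropy at most $N(C/N)^2/(2\sigma_\eta^2)$, however the readings are scheduled. By Pinsker's inequality their total variation distance tends to zero. The events $\{\norm{\hat v_N-v_z}_\infty<\norm{v_z}_\infty\}$ and $\{\norm{\hat v_N+v_z}_\infty<\norm{v_z}_\infty\}$ are disjoint. So for one of the two flows the error is at least $\norm{v_z}_\infty$ with probability at least $\frac12-o(1)$.
\end{proof}

\section{Random Initial Conditions}\label{sec:random}

As in embedding theorems for prevalent observables \cite{SYC}, we compare a small ball probability with a covering number. The set of flows is infinite dimensional, so many independent tests are needed for each pair. Section~\ref{sec:sep} supplies nearly $\Lambda$ of them at frequency $\Lambda$.

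\begin{proof}[Proof of Theorem~\ref{thm:random}]
Since $\gamma>d$, we have $\theta_0\in\A$ almost surely. Fix $R,\delta>0$ and let
\[
 \mathcal P=\{(v,\tv)\in B^s_R\times B^s_R:\norm{v-\tv}_\infty\ge\delta\}.
\]
Let $\Omega_0$ be the event that $\norm{\theta_0}_\A\le R$ and that $\G(v)=\G(\tv)$ on $\{\re t>0\}$ for some $(v,\tv)\in\mathcal P$. By the identity theorem and a countable union over $R$ and $\delta$, it suffices to show that $\Omega_0$ is null.

By Lemma~\ref{lem:K}(ii), we can fix $K$ so large that the lower bound in Lemma~\ref{lem:detect} is at least some $c_1>0$ on $\mathcal P$. Fix $F=\max(L_0,1)K$. Constants may now depend on $K$, $F$, $\delta$ and $\alpha$. For large $\Lambda$ set
\[
 n=\lfloor\Lambda/(\log\Lambda)^2\rfloor,\qquad\epsilon=\Lambda^{-\gamma}/\log\Lambda.
\]

Consider one pair $(v,\tv)\in\mathcal P$, with the direction $\omega$ given by Lemma~\ref{lem:detect}. For $l=1,\dots,n$, let $\xi_l\in\Xi$ be nearest to $\Lambda(1+\frac l{n+1})\omega$. Each $\xi_l$ meets the conditions of that lemma, and $\big||\xi_l|-|\xi_{l'}|\big|\gtrsim(\log\Lambda)^2|l-l'|$. Choose functionals $\lambda_l$, each the evaluation of a function or of its derivative at a point, with $|\lambda_l\D_{\xi_l}y_{\xi_l}|\ge c_1$.

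The real matrix $\mathsf M_{ll'}=\lambda_l\D_{\xi_l}y_{\xi_{l'}}$ is deterministic. By Lemma~\ref{lem:leak},
\[
 \sum_{l'\ne l}|\mathsf M_{ll'}|\lesssim\frac{\log n}{(\log\Lambda)^2}\to0.
\]
So $|\mathsf Mz|_\infty\ge\frac12c_1|z|_\infty$ for large $\Lambda$, uniformly over $\mathcal P$.

Put $X_l=\lambda_l\D_{\xi_l}(\G(v)-\G(\tv))$, and condition on all $g_\xi$ other than $g_{\xi_1},\dots,g_{\xi_n}$. Then $X$ equals $\mathsf M(\alpha|\xi_l|^{-\gamma}g_{\xi_l})_l$ plus a constant vector. For fixed $C_1$, the event $|X|_\infty\le C_1\epsilon$ confines $(g_{\xi_l})_l$ to a cube of side $O(\epsilon\Lambda^\gamma)=o(1)$. Its probability is thus at most $e^{-n}$ for large $\Lambda$.

Now choose an $\epsilon$-net of $\mathcal P$ in $\A\times\A$, contained in $\mathcal P$. By \eqref{eq:entropy} and $\gamma d<s-d/2$, it can be taken to have $e^{o(n)}$ points. On $\Omega_0$, some point of the net is within $\epsilon$ of a pair with identical signals. Since $rh\in D_{1/r_1}$ for $0<r\le r_1$, the bounds \eqref{eq:solA} and \eqref{eq:Dcrude} show that the vector $X$ of this net point satisfies $|X|_\infty\le C_1\epsilon$, with $C_1$ independent of $\Lambda$. Hence $\Omega_0$ is contained in an event of probability $e^{o(n)-n}$, which tends to zero as $\Lambda\to\infty$.

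Finally, if $m^\star>s+d/2$ then $V\subset C^s$. For $\vt\in V$, the proof of Theorem~\ref{thm:post}(i) uses only that $\theta_0\in\A$ and that $\G$ is injective on $V$.
\end{proof}

\appendix

\section{Estimates for the Solution Map in Complex Time}\label{sec:app}

Here we prove Proposition~\ref{prop:sol} and Lemma~\ref{lem:K}. Since $\nabla\cdot v=0$, Duhamel's formula reads
\[
 S_v(t)f=e^{t\Delta}f-\int_0^1t\,\nabla\cdot e^{(1-\rho)t\Delta}\big(v\,S_v(\rho t)f\big)\,d\rho.
\]
Iterating it expresses $S_v(t)f$ as a series, convergent in $L^2$, whose $n$-th term is $n$-linear in $v$. Let $\norm\cdot$ be a norm with $\norm{fg}\lesssim\norm f\norm g$, and suppose that
\begin{equation}\label{eq:free}
 \norm{e^{\rho t\Delta}f}\le C_0\norm f,\qquad\norm{t\nabla e^{\rho t\Delta}f}\le C_0\rho^{-1/2}\norm f,\qquad0<\rho\le1.
\end{equation}
Evaluating the iterated beta integrals bounds the $n$-th term by
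\begin{equation}\label{eq:dyson}
 C_0\,\frac{(CC_0\norm v)^n}{\Gamma(1+n/2)}\,\norm f,
\end{equation}
and the corresponding multilinear bound also holds. In this norm, therefore, $S_v(t)$ is an entire function of $v$. On bounded sets it is bounded and Lipschitz, with constants that depend on $t$ only through $C_0$.

\begin{proof}[Proof of Proposition~\ref{prop:sol}]
On $\A$, a Fourier multiplier is bounded by the supremum of its symbol. We have $|e^{-\rho t|\xi|^2}|\le1$ and
\[
 |t||\xi|\,|e^{-\rho t|\xi|^2}|\le|t|(\rho\re t)^{-1/2}=(\rho\re(1/t))^{-1/2}.
\]
So \eqref{eq:free} holds uniformly on $D_\tau$, which gives \eqref{eq:solA}. Each term of the series is holomorphic in $t$, and the discs $D_\tau$ exhaust $\{\re t>0\}$. Hence the sum is holomorphic there. Finally, $W$ lies in the domain of $\mathcal L_v$, so
\[
 \partial_t\big(e^{\lambda t}S_v(t)W\big)=e^{\lambda t}S_v(t)(\lambda+\mathcal L_v)W=-e^{\lambda t}S_v(t)(v\cdot\nabla W).
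\]
Integration gives \eqref{eq:eigen} in $L^2$. The integrand is bounded in $\A$, so the identity also holds pointwise.
\end{proof}

\begin{Rmk}[Bounded initial conditions]\label{rmk:sector}
For $|\arg t|\le\pi/6$ and $|t|\le2T$, the $L^1$ bounds for the Gaussian kernel and its gradient give \eqref{eq:free} in $L^\infty$. Thus, for bounded $\theta_0$ and any $x$, the function $(S_v(t)\theta_0)(x)$ is holomorphic in the interior of this region and bounded in terms of $\norm v_\infty$ and $\norm{\theta_0}_\infty$. It depends continuously on $v$, uniformly in $t$.
\end{Rmk}

\begin{proof}[Proof of Lemma~\ref{lem:K}]
We use one observation about multipliers. Let $p$ be a smooth symbol and $k\in\Z^d$. Suppose that for some $a\in\R^d$ the function $z\mapsto e^{ia\cdot z}p(K(k+z))$ has $C^{d+1}$ norm at most $\beta$ on $[-2,2]^d$. Then
\begin{equation}\label{eq:mult}
 \norm{p(-i\nabla)\Box_kf}_\infty\lesssim\beta\norm{\Box_kf}_\infty.
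\end{equation}
Indeed, we may multiply the symbol by a fixed cutoff in $z$ that equals one on $[-1,1]^d$ and is supported in $(-2,2)^d$. The operator becomes a convolution on $\R^d$. The $L^1$ norm of its kernel is unchanged by translating or dilating the symbol, or by multiplying it by a linear phase, and so it is $O(\beta)$. For the same reason $\Box_k$ and $P_K$ are uniformly bounded on $L^\infty$.

(i) The first two inequalities follow from $\sum\Box_k=I$ and $\chi\ge0$. The product $\Box_{k'}f\,\Box_{k''}g$ has spectrum in $K(k'+k''+(-2,2)^d)$, so at most $5^d$ of the $\Box_k$ act nontrivially on it. Summing over $k'$ and $k''$ gives the product estimate. If $f$ has spectrum in the ball of radius $K$, then at most $3^d$ of the $\Box_kf$ are nonzero, and Bernstein's inequality gives the last claim.

(ii) We have $E_K(v)\le\sum_{|\xi|>K/2}|\hat v(\xi)|\to0$. The operator $\Box_k(I-P_K)$ is uniformly bounded on $L^\infty$, and it annihilates functions with spectrum in $\{|\xi|\le cK(1+|k|)\}$. Jackson's inequality therefore gives
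\[
 \norm{\Box_k(v-P_Kv)}_\infty\lesssim K^{-s}(1+|k|)^{-s}\norm v_{C^s}.
\]
This is summable in $k$ because $s>d$.

(iii) By \eqref{eq:dyson} it suffices to verify \eqref{eq:free} for $\norm\cdot_K$ and $t=rh$. Here $\re(1/t)\ge2/r_1$ and $|t|K^2\le r_1/2$. Put $\lambda=K(\rho\re t)^{1/2}$, which is bounded. At the point $K(k+z)$ the symbol of $e^{\rho t\Delta}$ is
\[
 e^{-|\lambda(k+z)|^2}\cdot e^{-i\rho(\im t)K^2|z|^2}\cdot e^{-i\rho(\im t)K^2(|k|^2+2k\cdot z)}.
\]
The first two factors have derivatives of every order bounded on $[-2,2]^d$, uniformly in $k$. The third is a unimodular constant times a linear phase. For $t\nabla e^{\rho t\Delta}$ the first factor is replaced by
\[
 it(\rho\re t)^{-1/2}\,\lambda(k+z)\,e^{-|\lambda(k+z)|^2}.
\]
This function and its derivatives are $O(|t|(\rho\re t)^{-1/2})=O(\rho^{-1/2})$. Applying \eqref{eq:mult} and summing over $k$ gives \eqref{eq:free}.
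\end{proof}

\end{document}
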